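\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{main-theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Point-source scattering with measure potentials that do not decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Schr\"odinger operator on $\R^d$, $d\geq3$, is probed at one energy by point sources and receivers confined to a small ball. It is proved that these measurements determine the potential on the whole space. The potential can be any complex measure whose total variation is infinitesimally form bounded, and it need not decay. This removes the compact support and the large energy from the uniqueness theorem of Caro and Garcia, and it admits $\delta$-shells with density in the critical space $L^{d-1}$. In dimension three no condition at infinity is needed.
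\end{abstract}

\maketitle

\section{Introduction}
This paper concerns inverse point-source scattering, in dimension $d\geq 3$, for singular potentials that may fill the whole space. Let $\M$ be the class of complex Radon measures $V$ on $\R^d$ such that, for every $\eta>0$,
\begin{equation}\label{in:class}
\int|\phi|^2\,\dd|V|\leq\eta\|\nabla\phi\|_{L^2}^2+C_\eta\|\phi\|_{L^2}^2,\qquad\phi\in C_c^\infty(\R^d).
\end{equation}
We write $V\in\M_{\rm loc}(\Omega)$ if $\mathbf 1_KV\in\M$ for every compact $K\subset\Omega$.

Caro and Garcia \cite{CG} considered real, compactly supported potentials $V^0+\alpha\,\dd\sigma$, with $V^0\in L^{d/2}$ and with $\alpha$ bounded on a compact Lipschitz hypersurface $\Gamma$. By the Sobolev and trace inequalities, $\M$ contains these potentials even when $\alpha$ is only in the scale-invariant space $L^{d-1}(\Gamma)$. It also contains their periodic repetitions, bounded functions, many-body Coulomb potentials and Kato class measures.

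\subsection{Direct scattering}
Let $L=\Delta+\lambda-V$ with $\lambda\in\C$. A \emph{Green operator} for $L$ in $\Omega$ is a continuous linear map $\G:H^{-1}_c(\Omega)\to H^1_{\rm loc}(\Omega)$ such that
\[L\G g=g\quad(g\in H^{-1}_c(\Omega)),\qquad\G Lu=u\quad(u\in H^1_c(\Omega)).\]
Its kernel is the total wave at $x$ produced by a point source at $y$. When $\Omega=\R^d$, we say that $\G$ has \emph{exponential type} if
\[\|\G g\|_{H^1(B_R)}\leq e^{CR}\|g\|_{H^{-1}}\qquad\text{whenever }R\geq1,\ \supp g\subset B_R.\]
The following statement is obtained by standard methods. We include it to show that the physical waves fit these definitions.

\begin{main-theorem}\label{th:direct}
Let $V\in\M$ be real and let $H=-\Delta+V$ be defined as a form sum. Then $(\lambda\pm i0-H)^{-1}$ exists and is a Green operator of exponential type for every $\lambda$ outside the spectrum of $H$ and for almost every $\lambda\in\R$. If $V$ has compact support, the same holds for every $\lambda>0$ which is not an eigenvalue.
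\end{main-theorem}

\subsection{Inverse scattering}
Our main result is the following.

\begin{main-theorem}\label{th:main}
Let $d\geq3$, $\lambda\in\C$ and $V_1,V_2\in\M$. Let $\G_j$ be a Green operator of exponential type for $\Delta+\lambda-V_j$. If the kernels of $\G_1$ and $\G_2$ agree on $\omega\times\omega$ for some open ball $\omega$, then $V_1=V_2$ on $\R^d$.
\end{main-theorem}

In dimension three we prove more.

\begin{main-theorem}\label{th:three}
Let $\Omega\subset\R^3$ be open and connected, $\lambda\in\C$ and $V_1,V_2\in\M_{\rm loc}(\Omega)$. Let $\G_j$ be any Green operator for $\Delta+\lambda-V_j$ in $\Omega$. If the kernels agree on $\omega\times\omega$ for some open ball $\omega\subset\Omega$, then $V_1=V_2$ on $\Omega$.
\end{main-theorem}

Theorem 2 of \cite{CG} is contained in the next corollary, because the potentials of that paper have no positive eigenvalues \cite[Section 2]{CG}.

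\begin{corollary}\label{cor:CG}
Let $V_1,V_2\in\M$ be real and compactly supported in an open ball $B_0$, and let $\lambda>0$ be an eigenvalue of neither operator. If the scattered waves $u^\pm_{{\rm sc},j}(x,y)$ agree on $\partial B_0\times\partial B_0$, then $V_1=V_2$.
\end{corollary}

We do not know whether Theorem \ref{th:three} holds for $d\geq4$ and $\Omega=\R^d$. In those dimensions our proof uses the uniformity of \eqref{in:class} at infinity.

\subsection{Some previous results}
Ca\~nizares \cite{Ca} extended \cite{CG} to local data and to certain distributions. The averaged trace norm method of Chen, Jiang, Liu and Tao \cite{CJLT1,CJLT2} treats critical distributional potentials with full boundary data. In these works the unknown potential is confined to a bounded set. The far-field pattern at one energy determines exponentially decaying potentials \cite{No,UV}, but there are slowly decaying potentials that are transparent at one energy \cite{Ne,Sab}. Thus the far-field analogue of Theorem \ref{th:main} is false.

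The work closest to Theorem \ref{th:three} is the recent solution of the local Calder\'on problem for smooth coefficients \cite{OA,CJLT3,FK} and for bounded potentials \cite{An}. Those arguments propagate equality locally, so they too are insensitive to decay, but they do not cover the singularities of \cite{CG}. The extension to unbounded potentials is raised in \cite{FK}.

For $d\geq4$ we use the trace norm method of \cite{CJLT1,CJLT2}, in the spaces of Haberman and Tataru \cite{HT}. It works with about $\tau^{d-2}$ complex geometrical optics solutions of frequency $\tau$, and it tolerates $o(\tau^{d-2})$ linear conditions on them. The new point is that, after an inversion, a whole neighbourhood of infinity can be removed with only $O(\tau^{3(d-1)/5})$ conditions. No unique continuation is used.

This count fails for $d=3$. There we borrow from \cite{OA,CJLT3} the mixed Green kernel and the associated transfer of solutions on shrinking balls. We replace their estimates with two arguments that tolerate critical measures: an iteration of conformal Carleman weights, and a division inequality in the Fock space of $\C^2$.

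\subsection{The outline of the paper}
Section \ref{sec:direct} deals with the direct problem. Section \ref{sec:high} proves Theorem \ref{th:main} for $d\geq4$. Section \ref{sec:three} proves Theorem \ref{th:three}, which contains the case $d=3$. Three lemmas used on the way are proved in Section \ref{sec:estimates}.

Pairings and transposes are bilinear, $B_r=B(0,r)$, and $\mathfrak S_p$ is the Schatten class. Functions in $H^1_{\rm loc}$ are taken quasi-continuous, so an inequality between them that holds almost everywhere also holds $|V|$-almost everywhere.

\section{Scattering theory}\label{sec:direct}

\begin{proof}[Proof of Theorem \ref{th:direct}]
Outside the spectrum, the resolvent maps $H^{-1}$ to $H^1$.

Put $w=\langle x\rangle$ and $Q=(H+c)^{-1}$. For large $c$, coercivity shows that $w^{-k}Qw^k:H^{-1}\to H^1$ is bounded for $|k|\leq d$. Since $w^{-1}:H^1\to L^2$ is in $\mathfrak S_{2d}$, the operator
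\[w^{-d}Q^d=(w^{-1}w^{1-d}Qw^{d-1})\cdots(w^{-1}w^{-1}Qw)(w^{-1}Q)\]
is Hilbert--Schmidt. Hence so is $w^{-d}\mathbf 1_I(H)$ for each bounded interval $I$. If $A$ is Hilbert--Schmidt, then $A(H-z)^{-1}A^*$ has norm limits at almost every point of $\R$ \cite[\S6.1]{Ya}. The same is therefore true of $w^{-d}(H-z)^{-1}w^{-d}$. The identity
\[(H-z)^{-1}=Q+(z+c)Q^2+(z+c)^2Q(H-z)^{-1}Q\]
gives convergence from $H^{-1}$ to $H^1$, and the two identities defining a Green operator pass to the limit.

If $V$ has compact support, multiplication by $V$ is compact from $H^1$ to $H^{-1}$, by \eqref{in:class}. Let $R_0=(\Delta+\lambda\pm i0)^{-1}$. By Rellich's lemma, a solution of $u=R_0Vu$ has compact support, so it is zero if $\lambda$ is not an eigenvalue. The Fredholm alternative then gives
\begin{equation}\label{id:G}
\G=R_0+R_0V(1-R_0V)^{-1}R_0,
\end{equation}
which has polynomial bounds in $R$ because $R_0$ does.
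\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:CG}]
The scattered wave is the kernel of the last term of \eqref{id:G}. Outside $B_0$ it is a radiating solution of the Helmholtz equation in each variable. Uniqueness for the exterior Dirichlet problem, used twice, shows that the two kernels agree for all $x,y\notin B_0$. Apply Theorem \ref{th:main}.
\end{proof}

From now on we absorb $\lambda$ into the potentials and write $L_j=\Delta-V_j$. The hypothesis of either uniqueness theorem implies that $V_1=V_2$ in $\omega$. Indeed, if $\phi\in C_c^\infty(\omega)$, then $\phi=\G_1L_1\phi=\G_2L_1\phi$ in $\omega$, so $L_2\phi=L_1\phi$.

\section{Inverse scattering in dimension \texorpdfstring{$d\geq4$}{d>=4}}\label{sec:high}

\subsection{Inversion}
We may assume that $\overline{B_2}\subset\omega$. Apply the Kelvin transform $u\mapsto|x|^{2-d}u(x/|x|^2)$, and keep the names $V_j,L_j,\G_j$ for the transformed objects on $\R^d\setminus\{0\}$. The potentials and the Green operators now agree in $\{|x|>1/2\}$. The transform preserves the Dirichlet integral, so $\mu=\mathbf 1_{B_1}(|V_1|+|V_2|)$ satisfies
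\begin{equation}\label{in:kelvin}
\int|\phi|^2\,\dd\mu\leq\eta\|\nabla\phi\|_{L^2}^2+C_\eta\||x|^{-2}\phi\|_{L^2}^2,\qquad\phi\in C_c^\infty(\R^d\setminus\{0\}).
\end{equation}
Moreover, $\G_j$ has norm at most $e^{C/\ep}$ from $H^{-1}$ to $H^1$ when source and solution are restricted to $\ep\leq|x|\leq1$.

Call $u\in H^1_{\rm loc}(B_1\setminus\{0\})$ \emph{$j$-admissible} if it coincides near $0$ with some $\G_jg$. In that case
\begin{equation}\label{id:adm}
\chi u=\G_jL_j(\chi u)\qquad\text{if }\chi\in C_c^\infty(B_1)\text{ and }\chi=1\text{ near }0,
\end{equation}
because $\chi u-\G_jg$ has compact support in the original variables.

Let $\Lambda$ be a large power of $2$, and set
\[\ep=\Lambda^{-2/5},\qquad q_j=\mathbf 1_{\{\ep<|x|<1\}}V_j,\]
\[A=\{\ep<|x|<4\ep\},\qquad A'=\{2\ep<|x|<3\ep\}.\]
Note that $1/\ep=o(\ep\Lambda)$. Since $d\geq4$, we also have $(\ep\Lambda)^{d-1}=o(\Lambda^{d-2})$.

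\begin{lemma}\label{lem:annulus}
The space of solutions of $L_ju=0$ in $H^1(A)$ has a closed subspace $Z_j$ of codimension $O((\ep\Lambda)^{d-1})$ on which
\[\|u\|_{H^1(A')}\leq e^{-100\ep\Lambda}\|u\|_{H^1(A)}.\]
\end{lemma}

\subsection{The free solutions}
Let $\E$ denote the average over $\tau\in[\Lambda,2\Lambda]$ and $R\in SO(d)$. Put $a=\tau Re_1$ and $P=e^{-a\cdot x}\Delta e^{a\cdot x}$. The symbol of $P$ is $p(\xi)=\tau^2-|\xi|^2+2ia\cdot\xi$. Define $X$ and its dual $X'$ by the norms $\|(\tau+|p|)^{\pm1/2}\widehat u\|_{L^2}$. By \cite[Lemma 2.2]{HT}, for fixed $\chi\in C_c^\infty$,
\begin{equation}\label{in:HT}
\|\chi P^{-1}(\chi g)\|_X\lesssim\|g\|_{X'}.
\end{equation}
We fix $\chi$ equal to $1$ on $B_2$. In particular, $\|u\|_X\lesssim\|Pu\|_{X'}$ if $\supp u\subset B_1$.

Fix integers $k,l\geq2$. With $y=R^{-1}x$, set
\[U_R=e^{i\tau y_2}(y_3+iy_4)^k,\qquad W_R=e^{-i\tau y_2}(y_3-iy_4)^l.\]
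Then $PU_R=0$ and $P^tW_R=0$. Choose $N\simeq\Lambda^{d-2}$ rotations $S_n$ that fix $e_1$, such that the points $\Lambda S_ne_2$ are $1$-separated. Write $U_n=U_{RS_n}$ and $W_n=W_{RS_n}$, and define
\[\mathsf M_{mn}=\langle q_1-q_2,U_nW_m\rangle,\qquad
\mathsf h=\sum_{j=1}^2\sum_{n=1}^N\big(\|q_jU_n\|_{X'}^2+\|q_jW_n\|_{X'}^2\big).\]

\begin{lemma}\label{lem:averages}
The measure $|x|^2\mu$ is finite, $\E\,\mathsf h=o(N)$ and $\E\|\mathsf M\|_{\mathfrak S_2}^2=O(N)$. Moreover, given $\eta_1>0$, for large $\Lambda$ multiplication by $q_j$ splits as $q_j'+q_j''$, where
\[\|q_j'\|_{X\to X'}\leq\eta_1,\qquad\operatorname{rank}q_j''\leq\mathsf n,\qquad\liminf_{\Lambda\to\infty}N^{-1}\E\,\mathsf n=0.\]
\end{lemma}

\subsection{Proof of Theorem \ref{th:main} for \texorpdfstring{$d\geq4$}{d>=4}}
Take cut-offs at scale $\ep$ such that $\chi_1=1$ near $\overline{B_{2\ep}}$, $\supp\chi_1\subset B_{3\ep}$, $\chi_2=1$ near $\overline{B_{5\ep}}$ and $\supp\chi_2\subset B_{6\ep}$. Let $\Pi$ be restriction to $A$ followed by the orthogonal projection of $H^1(A)$ onto $Z_1$. Define
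\[\mathcal R=-e^{-a\cdot x}[\Delta,\chi_2]\,\G_1\,[\Delta,\chi_1]\,\Pi\,e^{a\cdot x}.\]
By Lemma \ref{lem:annulus},
\[\|\mathcal R\|_{X\to X'}\leq\Lambda^Ce^{20\ep\Lambda+C/\ep-100\ep\Lambda}\leq e^{-\ep\Lambda}.\]

For $c\in\C^N$ put $w_0=\chi\sum c_nU_n$. Fix $\eta_1$ small. By \eqref{in:HT}, the equation
\[z_1=\chi P^{-1}\chi\big(q_1w_0+q_1'z_1+\mathcal R(w_0+z_1)\big)\]
has a unique solution in $X$. It is linear in $c$, and
\[\|z_1\|_X\lesssim\|q_1w_0\|_{X'}+e^{-\ep\Lambda/2}|c|.\]
We now impose four groups of linear conditions on $c$.

(i) Require $q_1''z_1=0$. Then $w_1=w_0+z_1$ solves $(P-q_1)w_1=g_1$ in $B_2$, where $g_1=\mathcal Rw_1$. As $g_1$ vanishes in $A$, the function $v=e^{a\cdot x}w_1$ solves $L_1v=0$ there.

(ii) Require $v|_A\in Z_1$. Then, by the definition of $\mathcal R$,
\[u_1=(1-\chi_1)v+\chi_2\G_1[\Delta,\chi_1]v\]
is a $1$-admissible solution of $L_1u_1=0$ in $B_1\setminus\{0\}$. Take $\chi_3\in C_c^\infty(B_1)$ equal to $1$ on $B_{3/4}$, and set
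\[u_2=\G_2L_1(\chi_3u_1)+(1-\chi_3)u_1.\]
This is a $2$-admissible solution of $L_2u_2=0$ in $B_1\setminus\{0\}$. By \eqref{id:adm} and the equality of the data, $u_2=u_1=v$ for $|x|>1/2$.

(iii) Require $u_2|_A\in Z_2$. The function $w_2=e^{-a\cdot x}(1-\chi_1)u_2$ solves $(P-q_2)w_2=g_2$ in $B_2$, where $g_2=-e^{-a\cdot x}[\Delta,\chi_1]u_2$. By \eqref{id:adm} we have $u_2=\G_2[\Delta,\chi_2](e^{a\cdot x}w_2)$ in $A$. As for $\mathcal R$, it follows that $\|g_2\|_{X'}\leq e^{-\ep\Lambda}\|w_2\|_X$.

(iv) Require $q_2''z_2=0$, where $z_2=w_2-w_0$.

These conditions define a subspace $Y\subset\C^N$ of codimension at most $\mathsf n'=2\mathsf n+C(\ep\Lambda)^{d-1}$. For $c\in Y$, the difference $z_1-z_2$ is supported in $\overline{B_{1/2}}$, and
\begin{equation}\label{id:difference}
P(z_1-z_2)=(q_1-q_2)w_0+q_1z_1-q_2z_2+g_1-g_2.
\end{equation}
Since $q_jz_j=q_j'z_j$, we can apply \eqref{in:HT} and absorb the small terms. This gives
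\[\|z_1\|_X+\|z_2\|_X\lesssim\|q_1w_0\|_{X'}+\|q_2w_0\|_{X'}+e^{-\ep\Lambda/2}|c|.\]
So the maps $c\mapsto z_j$, from $Y$ to $X$, have squared Hilbert--Schmidt norm $O(\mathsf h+1)$. The same is true of the maps $z\mapsto(\langle q_jW_m,z\rangle)_m$ from $X$ to $\C^N$. Testing \eqref{id:difference} against $W_m$, we get
\[(\mathsf Mc)_m=\langle q_2W_m,z_2\rangle-\langle q_1W_m,z_1\rangle+O(e^{-\ep\Lambda/2}|c|).\]
Thus $\|\mathsf M|_Y\|_{\mathfrak S_1}\lesssim\mathsf h+1$, and therefore
\[\sum_n|\mathsf M_{nn}|\leq\|\mathsf M\|_{\mathfrak S_1}\lesssim\mathsf h+1+(\mathsf n')^{1/2}\|\mathsf M\|_{\mathfrak S_2}.\]

Take averages and divide by $N$. By Lemma \ref{lem:averages}, the right-hand side tends to zero along a sequence of $\Lambda$. Each $RS_n$ is Haar distributed. Hence, with $f=V_1-V_2$,
\[\int(y_3+iy_4)^k(y_3-iy_4)^l\,\dd f=0\qquad(k,l\geq2)\]
for almost every $R$, and by continuity for every $R$. Polynomial approximation in $(y_3,y_4)$ shows that $\int\psi(\theta\cdot x)\,\dd f=0$ for every unit vector $\theta$ and every continuous $\psi$ vanishing on an interval $[-r,r]$, $r>0$.

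Helgason's support theorem \cite[Chapter I]{He} says that a function in $C_c^\infty$ is supported in a closed ball if its integral vanishes on every hyperplane missing that ball. Applied to mollifications of $\mathbf 1_{\{|x|>r\}}f$, it shows that this measure is zero. As $r$ is arbitrary, $V_1=V_2$. \qed

\section{Inverse scattering in dimension three}\label{sec:three}

\subsection{Small potentials}
Write $[u]_{x,r}=r^{-3/2}\|u\|_{L^2(B(x,r))}$ and $\Phi(x)=-1/(4\pi|x|)$. If we restrict the potentials to a sufficiently small ball and rescale it to $B_1$, then $\mu=|V_1|+|V_2|$ satisfies
\begin{equation}\label{in:small}
\supp\mu\subset\overline{B_1},\qquad\int|\phi|^2\,\dd\mu\leq\eta\|\nabla\phi\|_{L^2}^2\quad(\phi\in C_c^\infty(\R^3)),
\end{equation}
with $\eta$ as small as we wish. Consider the M\"obius maps and their conformal factors
\[\Psi_c(x)=J_c(x)(x-c|x|^2),\qquad J_c(x)=(1-2c\cdot x+|c|^2|x|^2)^{-1}.\]
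They satisfy $\Psi_{c+c'}=\Psi_{c'}\circ\Psi_c$. We use two kinds of weights:
\[W=|x-z|^m\quad(m=0,1,\dots),\qquad W=e^{\tau\theta\cdot\Psi_c(x-z)}\quad(\tau\geq0,\ |\theta|=1).\]
When $c\neq0$ we work in a ball on which $|c||x-z|\leq1/2$, and we restrict the potentials to it.

\begin{lemma}\label{lem:green}
Given $\delta>0$, assume \eqref{in:small} with $\eta$ small enough. There is $h\geq1$ in $H^1_{\rm loc}$ such that $\nu=h\mu$ has finite mass and finite Newtonian energy, and
\begin{equation}\label{in:h}
[h]_{x,r}+r^{-1}\nu(B(x,r))\lesssim r^{-\delta},\qquad0<r\leq1.
\end{equation}
For each weight there is a fundamental kernel $E_W$ of $\Delta$, equal to $\Phi(x-y)$ if $W=1$, such that $G^j_W=\sum_{n\geq0}(E_WV_j)^nE_W$ has the following properties.
\begin{enumerate}
\item[(a)] $L_jG^j_Wg=g$, and $G^j_WL_ju=u$ for $u\in H^1_c$. For power weights the supports of $g$ and $u$ must avoid $z$.
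\item[(b)] If $|v|\leq Wh$, then $\sum_n|(E_WV_j)^nv|\leq2Wh$. For $g$ supported in $B_2$ we have $|G_W^jg|\lesssim Wh\|g/W\|_{L^2}$. If $|g|\leq W\nu$, then $|G^j_Wg|\lesssim Wh$.
\item[(c)] For $W=e^{\tau\theta\cdot x}$ the kernel has the form $E_\tau(x-y)$, and on $B_4$
\[|E_{\tau+1}-E_\tau|\lesssim W,\qquad\|E_\tau/W\|_{L^2(B_4)}\lesssim(1+\tau)^{-1/3}.\]
\end{enumerate}
\end{lemma}

The number $\delta$ will be a small absolute constant. We write $G$ for the symmetric operator $G^1_W$ with $W=1$, and we record some consequences of the lemma.

By \eqref{in:small}, Caccioppoli's inequality
\[\|\nabla(\chi u)\|_{L^2}\lesssim\|u\nabla\chi\|_{L^2}+\|\chi L_ju\|_{H^{-1}}\]
holds for real Lipschitz cut-offs $\chi$, which may include a weight. If $L_ju=0$, then $\chi u=G^j_W[\Delta,\chi]u$. Taking $W=1$ and rescaling in (b), we obtain
\begin{equation}\label{in:interior}
|u|\lesssim(1-r'/r)^{-2}\,h\,[u]_{x,r}\qquad\text{in }B(x,r'),\quad r'<r.
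\end{equation}
Here we used $|\Phi*g|\lesssim r^{1/2}\|g\|_{L^2}$ for $g$ supported in $B(x,r)$. The dual of the resulting bound for $G$ is
\begin{equation}\label{in:dual}
[G(V_1\phi)]_{x,r}\lesssim r^{-1}\int|\phi|\,\dd\nu.
\end{equation}
Taking $W=|x-z|^m$ instead, we get for $r'<r<s<R/2$ and all $m$
\begin{equation}\label{in:three}
\|u\|_{L^2(B(z,s))}\leq C\big((s/r')^m\|u\|_{L^2(B(z,r))}+(2s/R)^m\|u\|_{L^2(B(z,R))}\big).
\end{equation}
The constant depends on the radii but not on $m$. Optimising in $m$ gives a three-ball inequality. In particular, unique continuation holds for potentials in $\M_{\rm loc}$, as in \cite{Saw,KS}.

Theorem \ref{th:three} follows from a local statement.

\begin{proposition}\label{prop:local}
Let $U\subset\Omega$ be open. Assume that $V_1=V_2$ in $U$ and that the Green kernels agree on $U\times U$. If $p\in\Omega$ lies on the boundary of a ball contained in $U$, then $V_1=V_2$ near $p$.
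\end{proposition}

Indeed, let $U$ be the component of $\Omega\setminus\supp(V_1-V_2)$ containing $\omega$. The kernels agree on $U\times U$, by unique continuation in each variable. If $U\neq\Omega$, some ball in $U$ touches $\partial U\cap\Omega$, and this contradicts the proposition.

The rest of the section proves the proposition. We take $p=0$ and rescale so that $\overline{B_2}\subset\Omega$, the potentials restricted to $B_1$ satisfy \eqref{in:small}, and $U\setminus\overline{B_2}$ contains a closed ball $\overline{\omega_0}$. A \emph{pair} is $(u_1,u_2)=(\G_1g,\G_2g)$ with $g\in L^2(\omega_0)$. Its two members agree in $U$.

We shall use the Runge property: if $B\Subset B_1$ is a ball, every $L_1$-solution near $\overline B$ is a limit in $L^2(B)$ of first members of pairs. To see this, let $f\in L^2(B)$ annihilate all first members. Then $\G_1^tf$ vanishes in $\omega_0$, hence outside $\overline B$. So $f=L_1\G_1^tf$ annihilates every solution near $\overline B$.

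\subsection{A transfer of finite range}

\begin{lemma}\label{lem:continue}
Fix $D>1$ and $\gamma>0$. For sufficiently small $\varrho$ the following holds. Suppose that $|z|\leq1/100$, $B(z,\varrho)\subset U$ and $2\varrho\leq s\leq2D\varrho$. If $L_1u=0$ in $B(z,(1+2\gamma)s)$, then $u|_{B(z,\varrho)}$ extends to an $L_2$-solution in $B(z,s)$. The extension depends boundedly on $u$ in $L^2$.
\end{lemma}

\begin{proof}
We begin with a quantitative Runge argument, as in \cite{RS}. Let $L_1w=0$ in $B_1$, with $\|w\|_{L^2(B_1)}=1$. For $f\in L^2(B_{1/2})$ put $v=\G_1^tf$. Green's formula and a chain of three-ball inequalities give, for some $\vartheta>0$,
\[|\langle f,w\rangle|\lesssim\|v\|_{L^2(3/4<|x|<7/8)}\lesssim\|v\|_{L^2(\omega_0)}^{\vartheta}\|f\|_{L^2}^{1-\vartheta}.\]
By Young's inequality and Hahn--Banach, for $0<\ep<1$ there is $g\in L^2(\omega_0)$ with $\|g\|\leq C\ep^{-C}$ such that $e=w-\G_1g$ has norm at most $\ep$ in $L^2(B_{1/2})$.

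Let $G_m=G^1_W$ with $W=|x-z|^m$. In $B(z,1/8)$ we have $e=G_0f'$, where $f'=[\Delta,\chi]e$ is supported in $1/8\leq|x-z|\leq1/4$. Thus $e=G_mf'+w'$ there, where $w'=(G_0-G_m)f'$ is a solution in $B_1$, and
\[|G_mf'|\lesssim\ep(8|x-z|)^mh,\qquad\|w'\|_{L^2(B_1)}\leq C16^m\ep.\]
Choose $\ep=16^{-m}/(2C)$, repeat the construction with $w'$, and sum the geometric series. We obtain $g$ such that
\begin{equation}\label{in:runge}
\|g\|_{L^2}\leq C_1^{m+1},\qquad|w-\G_1g|\lesssim(|x-z|/2)^mh\quad\text{in }B(z,1/8),
\end{equation}
with $C_1$ independent of $z$, $m$ and $\varrho$.

In the rest of this proof, implicit constants may depend on the radii. Normalise $u$ and put $s'=(1+\gamma)s$. In $B(z,s')$ we have $u=G_0f''$, with $f''$ supported in $|x-z|\geq s'$. The solution $(G_0-G_m)f''$ has norm $O((2/s')^m)$ in $B_1$, and it differs from $u$ by $O((\varrho/s')^m)$ in $B(z,\varrho)$. Applying \eqref{in:runge} to it, we find pairs $(u_1^m,u_2^m)$ with
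\[\|u_2^m-u\|_{L^2(B(z,\varrho))}\lesssim(\varrho/s')^m,\qquad\|u_2^m\|_{L^2(B_1)}\lesssim(2C_1/s')^m.\]
Now use \eqref{in:three} with the exponent $\lceil(1+\kappa)m\rceil$:
\[\|u_2^{m+1}-u_2^m\|_{L^2(B(z,s))}\lesssim\Big[\Big(\frac s{r'}\Big)^{1+\kappa}\frac\varrho{s'}\Big]^m+\Big[(4s)^{1+\kappa}\frac{2C_1}{s'}\Big]^m.\]
The first bracket is less than $1$ if $\kappa>0$ and $1-r'/\varrho$ are small in terms of $D$ and $\gamma$. The second is then less than $1$ for small $\varrho$. So $u_2^m$ converges to the required extension.
\end{proof}

\begin{lemma}\label{lem:range}
For every small $\varsigma>0$ and all sufficiently small $\varrho$, there is $A$ such that all pairs satisfy
\[\|u_2\|_{L^2(B(x_0,\varsigma\varrho))}\leq A\|u_1\|_{L^2(B(x_0,6\varsigma\varrho))},\qquad x_0\in B_{2\varrho}.\]
\end{lemma}

\begin{proof}
Let $\mathbf n$ be the inner unit normal at $0$ of the ball contained in $U$. Choose an orthonormal basis with $e_i\cdot\mathbf n=1/\sqrt3$, and put $z_i=D\varrho e_i$. Take $D$ large in terms of $\varsigma$, and then $\varrho$ small. The balls $B(z_i,\varrho)$ and $B(\varrho\mathbf n,\varrho)$ lie in $U$. On the convex sets
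\[O_i^\pm=\{(x,y)\in B_{3\varrho}\times B_{3\varrho}:\pm e_i\cdot(x-y)>\varsigma\varrho\}\]
we have $\pm(|y-z_i|-|x-z_i|)>\varsigma\varrho/2$.

Given $(x,y)\in O_i^+$ and $f\in H^{-1}$ supported near $y$, Lemma \ref{lem:continue} extends $\G_1f|_{B(z_i,\varrho)}$ to an $L_2$-solution $Kf$ in a ball centred at $z_i$ that contains $x$. This defines a kernel $K$ on $O_i^+$. It is locally bounded from $H^{-1}$ to $H^1$, and it satisfies $L_2K=0$ and $KL_1=0$. By unique continuation, it agrees with the common Green kernel in $U\times U$. Apply the same construction with $(\G_2^t,\G_1^t)$ in place of $(\G_1,\G_2)$, and transpose. This gives a kernel with the same properties on $O_i^-$.

A non-empty intersection of two of these six sets is convex and meets $U\times U$. By unique continuation in each variable, the kernels agree on it. So $K$ is defined whenever $x,y\in B_{3\varrho}$ and $|x-y|>2\varsigma\varrho$.

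In $B(x_0,\varsigma\varrho)$ set $w=K[\Delta,\chi]u_1$, where $\chi=1$ on $B(x_0,4\varsigma\varrho)$ and $\supp\chi\subset B(x_0,5\varsigma\varrho)$. Since $KL_1=0$, the definitions for different $x_0$ agree, and they give an $L_2$-solution near $\overline{B_{2\varrho}}$. Near $\varrho\mathbf n$ it equals $\G_1L_1(\chi u_1)=u_1=u_2$. Hence $w=u_2$, and the estimate follows.
\end{proof}

Now apply the Kelvin transform in the sphere $\partial B(\varrho\mathbf n,\varrho)$, followed by a similarity fixing $0$, so that this sphere becomes the boundary of
\[\mathcal C=\{|x+e_3|\leq1\}=\{|x|^2\leq-2x_3\}.\]
Restrict the new potentials to $B_{1/2}$. Condition \eqref{in:small} and the Runge property are preserved, and from now on $h$ and $\nu$ refer to the new $\mu$. Write $u_2=Tu_1$ for pairs. Then $Tu=u$ outside $\mathcal C$.

Consider estimates of the form
\begin{equation}\label{in:range}
|Tu(x)|\leq A\,h(x)\,\|u\|_{L^2(B(x,\rho(x)))}\qquad\text{for almost every }x\in O.
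\end{equation}
Let $n_0$ be a large absolute constant. By Lemma \ref{lem:range} and \eqref{in:interior}, we may assume that \eqref{in:range} holds in $B_{1/4}$ with $\rho=e^{-n_0}$ and some $A$. Outside $\mathcal C$ it holds for any radius, with $A\lesssim\rho^{-3/2}$. By the Runge property, $T$ extends to $L_1$-solutions on a ball. It produces an $L_2$-solution at the points where $\overline{B(x,\rho(x))}$ lies in that ball, and every estimate \eqref{in:range} persists.

\subsection{Shrinking the range}
Put $\psi(x)=x_3+|x|^2/4$.

\begin{lemma}\label{lem:step}
Let $n\geq n_0$, $M=n^2$, $b=M^{-3}$ and $\kappa=M^{-5}/100$. Let $x_0\in\overline{B_{1/5}}$, and let $\rho(x)$ be a constant multiple of $e^{-M\psi(x)}$ with $r=\rho(x_0)\leq2e^{-n}$. If \eqref{in:range} holds in $B(x_0,b)$, then it holds in $B(x_0,r^2/2)$ with radius $e^{-\kappa/20}\rho$ and constant $r^{-C}A$.
\end{lemma}

\begin{proof}
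Move the origin to $x_0$, so that $\rho(x)=re^{-g\cdot x-M|x|^2/4}$ with $|g|\leq2M$. For a unit vector $\theta$ define
\[v=\tfrac12(g\cdot\theta)g-\tfrac14|g|^2\theta,\qquad\varphi=\theta\cdot\Psi_{g/2},\qquad\tilde\varphi=\theta\cdot\Psi_{g/2+rv}+(1-\kappa)r.\]
We claim that
\begin{equation}\label{in:barrier}
\sup_{B(x,\rho(x))}\varphi\leq\tilde\varphi(x)\qquad\text{for }b/4\leq|x|\leq b.
\end{equation}
Put $z=\Psi_{g/2}(x)$. Since $|\nabla\varphi|=J_{g/2}$ and $\Psi_{g/2+rv}=\Psi_{rv}\circ\Psi_{g/2}$, Taylor's formula gives
\begin{align*}
\sup_{B(x,\rho(x))}\varphi&\leq\theta\cdot z+r\big(1+\tfrac12(g\cdot z)^2-\tfrac14|g|^2|z|^2-\tfrac14M|x|^2+O(M^{-6})\big),\\
\tilde\varphi(x)&=\theta\cdot z+r\big(1-\kappa+2(\theta\cdot z)(v\cdot z)-(\theta\cdot v)|z|^2+O(M^{-6})\big).
\end{align*}
Now $M|x|^2/4\geq M^{-5}/64$, and expanding the Gram determinant shows that
\[2(\theta\cdot z)(v\cdot z)-(\theta\cdot v)|z|^2-\tfrac12(g\cdot z)^2+\tfrac14|g|^2|z|^2=\tfrac12\det(\theta,g,z)^2\geq0.\]
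This proves \eqref{in:barrier}.

Let $G_m=G_W^1$ in $B_{2b}$, with $W=e^{m\varphi}$. Let $f\in L^2$ have norm $1$ and be supported in
\[O_\theta=\{y\in B_{3r}:\theta\cdot y>(1-\kappa/4)r\}.\]
On this set $\varphi\geq(1-\kappa/2)r$. So the solution $u_m=(G_m-G_{m+1})f$ satisfies $|u_m|\lesssim he^{m(\varphi-(1-\kappa/2)r)}$. By \eqref{in:range} and \eqref{in:barrier},
\[|Tu_m|\lesssim Ahe^{m(\tilde\varphi-(1-\kappa/2)r)}\qquad\text{for }b/4\leq|x|\leq b.\]
Write $\chi Tu_m=G^2_{W}[\Delta,\chi]Tu_m$, now with $W=e^{m\tilde\varphi}$ and with $\nabla\chi$ supported inside this annulus. Caccioppoli's inequality and Lemma \ref{lem:green}(b) extend the last bound to $B_{b/4}$, with an extra factor $(1+m)b^{-C}$. In $B_{r^2}$ we have $\tilde\varphi\leq(1-3\kappa/4)r$. Therefore
\begin{equation}\label{in:sum}
\|Tu_m\|_{L^2(B_{r^2})}\lesssim A(1+m)b^{-C}e^{-m\kappa r/4}.
\end{equation}

Let $\phi$ be a unit vector of $L^2(B_{r^2})$, and put $r_+=r+2r^2$. By \eqref{in:range} and Hahn--Banach, $\langle Tu,\phi\rangle=\langle u,\phi'\rangle$ for some $\phi'\in L^2(B_{r_+})$. Let $k=G_0\phi'$. By \eqref{in:sum}, the series of solutions $\sum_m(G_m-G_{m+1})^t\phi'$ converges in $L^2(O_\theta)$ to a solution $k_\theta$ of norm at most $r^{-C}A$.

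If $f$ is supported where $\theta\cdot y>2r$, then $G_mf\to0$ in $L^2(B_{r_+})$. So $k_\theta=k$ in that part of $O_\theta$, and hence in the connected set $O_\theta\setminus\overline{B_{r_+}}$. A non-empty intersection $O_\theta\cap O_{\theta'}$ is convex and contains points outside $\overline{B_{r_+}}$, so $k_\theta=k_{\theta'}$ on it. Using $O(\kappa^{-2})$ directions, we extend $k$ from $|y|>r_+$ to a solution in $(1-\kappa/8)r<|y|<3r$, with norm at most $r^{-C}A$.

If $\chi=1$ near $\overline{B_{r_+}}$, then $\langle Tu,\phi\rangle=\langle k,[\Delta,\chi]u\rangle$. By Green's formula for the extended $k$, we may move the support of $\nabla\chi$ into $(1-\kappa/8)r<|y|<(1-\kappa/9)r$. It follows that
\[\|Tu\|_{L^2(B_{r^2})}\leq r^{-C}A\|u\|_{L^2(B_{(1-\kappa/10)r})}.\]
We conclude by \eqref{in:interior}.
\end{proof}

\begin{corollary}\label{cor:local}
For all small $r$, the estimate \eqref{in:range} holds in the set $O_*=\{x\in B_{1/4}:x_3>-1/200\}$ with $\rho=r$ and $\log A\lesssim\log^C(1/r)$.
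\end{corollary}

\begin{proof}
Let $s_{n_0}=-1/100$ and $s_{n+1}=s_n+2/n^2$, so that $s_n<-1/200$. Suppose that \eqref{in:range} holds in $O_n=B_{1/4}\cap\{\psi>s_n\}$ with radius $e^{-n}$ and constant $A_n\geq1$. Consider the radii
\[\min\{e^{-n},e^{-n-M(\psi-s)}\},\qquad M=n^2,\quad s_n+n^{-2}\leq s\leq0.\]
On $\mathcal C$ we have $\psi\leq-|x|^2/4$. So for $s=0$ the estimate holds with constant $e^{CM}A_n$.

Decrease $s$ by steps of at most $\kappa/(20M)$. An improvement is needed only at points of $\mathcal C$ where $\psi$ exceeds the new value of $s$, and Lemma \ref{lem:step} applies at these points. After $n^{O(1)}$ steps, each costing a factor $e^{CM}$, we reach $s=s_n+n^{-2}$. The radius is then at most $e^{-n-1}$ in $O_{n+1}$. Thus $\log A_{n+1}\leq\log A_n+n^C$. Finally, $O_*\subset O_n$ for all $n$.
\end{proof}

In particular, $T$ maps $L_1$-solutions on any open subset of $O_*$ continuously to $L_2$-solutions on the same set.

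\subsection{The transfer is the identity}
Let $M\to\infty$ be a new parameter. Put $\beta=1/10$, $\delta_0=1/400$ and
\[\rho_0=e^{-\log^2M},\qquad\rho(x)=\rho_0e^{-M(x_3+\delta_0)},\qquad O=\{x\in B_{1/5}:x_3>-\delta_0-3/M\}.\]
On $O$ we have $e^{-M}\leq\rho\leq e^3\rho_0$, and $\mathcal C\cap O\subset B_{1/8}$. We write $X\lessapprox Y$ if $X\leq\rho^{-C\delta}Y$ for large $M$, with $C$ absolute and $\rho$ evaluated at the point under consideration. This notation absorbs fixed powers of $M$ and the losses in \eqref{in:h}.

For $1\leq t\leq2$, let $S(t)$ be the least constant $\geq1$ such that
\[|Tu(x)|\leq S(t)\rho(x)^{-\beta-3/2}h(x)\|u\|_{L^2(B(x,t\rho(x)))}\]
for all solutions and almost every $x\in O$. Let $S_*$ be the corresponding constant for $t=1$ on the bottom layer $O\cap\{x_3\leq-\delta_0\}$. By Corollary \ref{cor:local},
\[\log S(1)\leq M^C,\qquad\log S_*\leq\log^CM.\]
The function $S$ is non-increasing. So, with $\ep=M^{-C-1}$, the pigeonhole principle gives $t\in[1,3/2]$ such that
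\begin{equation}\label{in:pigeon}
S:=S(t)\leq2S(t+20\ep).
\end{equation}
Set
\[S'=S+S_*/\rho_0,\qquad r_i(x)=(t+i\ep)\rho(x),\qquad\nu_\rho(x)=\rho(x)^{-3}\nu(B(x,3\rho(x))).\]
Then $\rho^2\nu_\rho\lessapprox1$ and $\int_O\nu_\rho\lesssim1$. If $B(x,\ep\rho)\subset O$, then
\begin{equation}\label{in:S}
|Tu|\lesssim S\rho^{-\beta}h\,[u]_{x,r_2(x)}\qquad\text{in }B(x,\ep\rho).
\end{equation}
We shall show that $T-1$ is small in $L^2$ relative to $S'$, and then deduce that $S'\lesssim S_*/\rho_0$.

\subsubsection*{Step 1: the symbol of $T$}
Let $\chi_{z,r}(y)=\chi((y-z)/r)$, where $\chi=1$ on $B_{t+3\ep}$, $\supp\chi\subset B_{t+4\ep}$ and $|\nabla^k\chi|\lesssim\ep^{-k}$. For harmonic $H$, the function
\[R_{z,r}H=G\Delta(\chi_{z,r}H)=\chi_{z,r}H+G(V_1\chi_{z,r}H)\]
is an $L_1$-solution in $B(z,(t+3\ep)r)$. Let $\phi_s$ be the dilates of a radial mollifier, supported in $B_{s/2}$. Define
\[F(x,z,r)=(\phi_{\ep r}*TR_{z,r}H)(x),\qquad\mathsf t_H(x)=F(x,x,\rho(x)).\]
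With $|H|_x=\sup_{B(x,r_4(x))}|H|$, we claim that
\begin{equation}\label{in:t}
|\mathsf t_H(x)|\lessapprox S\rho^{-\beta}|H|_x,\qquad|\Delta\mathsf t_H(x)|\lessapprox S\rho^{-\beta}\nu_\rho(x)|H|_x.
\end{equation}

The first bound follows from \eqref{in:dual} and \eqref{in:S}. For the second, $\Delta_xF=\phi_{\ep r}*(V_2TR_{z,r}H)$ has the stated size by \eqref{in:S}. If a derivative $\partial$ in $z$ or $r$ falls on $R_{z,r}H$, the result in $B(x,r_2)$ is $G(V_1H\partial\chi_{z,r})$, to which \eqref{in:dual} applies. If $\partial_r$ falls on the mollifier, we write $\partial_r\phi_{\ep r}$ as the Laplacian of a radial bump supported in the same ball, and we use the equation for $TR_{z,r}H$. In both cases we get the bound $\lessapprox S\rho^{1-\beta}\nu_\rho|H|_x$, and one further derivative in any variable costs a factor $\lessapprox\rho^{-1}$. As $|\nabla\rho|+\rho|\nabla^2\rho|\leq1$, the chain rule proves \eqref{in:t}.

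Parametrise the null vectors of $\C^3$ by
\[\zeta=\zeta(\alpha)=\big(\alpha_1^2-\alpha_2^2,\ i(\alpha_1^2+\alpha_2^2),\ 2\alpha_1\alpha_2\big),\qquad\alpha\in\C^2.\]
Then $|\operatorname{Re}\zeta|=|\operatorname{Im}\zeta|=|\alpha|^2$. Normalised measure on $\mathbb S^3$ corresponds to the invariant measure on orthonormal pairs $(\operatorname{Re}\zeta,\operatorname{Im}\zeta)$.

Define $\sigma(x,\alpha)$ and $m_l(x,\alpha)$ as the values of $\mathsf t_H(x)-H(x)$ for $H(y)=e^{\zeta\cdot(y-x)}$ and $H(y)=(\zeta\cdot(y-x))^l$ respectively. Thus $\sigma=\sum m_l/l!$, and $m_l$ is a homogeneous polynomial of degree $2l$ in $\alpha$. Applying \eqref{in:t} and comparing homogeneous parts, we find
\begin{equation}\label{id:transport}
(\Delta+2\zeta\cdot\nabla)\sigma=\sum_l\frac{f_l}{l!},\qquad2(l+1)\zeta\cdot\nabla m_l=f_{l+1}-\Delta m_{l+1},
\end{equation}
where, uniformly in $l$ and for $|\alpha|=1$,
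\begin{equation}\label{in:moments}
|m_l|\lessapprox S\rho^{-\beta}r_4^l,\qquad|f_l|\lessapprox S\rho^{-\beta}\nu_\rho r_4^l.
\end{equation}
Inside the bottom layer we can replace $S$ by $S_*$. Where $|x|\geq1/7$ the transfer is the identity, so \eqref{in:dual} and the mean value property give $|m_l|\lessapprox\rho^2\nu_\rho r_4^l$.

\subsubsection*{Step 2: division}
Let $\F_s$ be the space of entire functions on $\C^2$ that are square integrable for the probability measure proportional to $e^{-2s|\alpha|^2}$. The adjoint of multiplication by $\alpha_i$ is $(2s)^{-1}\partial_i$. For a polynomial $p$, the commutation relations give the identity of Newman and Shapiro \cite{NS},
\[\|pF\|_{\F_s}^2=\sum_\gamma\frac{(2s)^{-|\gamma|}}{\gamma!}\|(\partial^\gamma p)^*F\|_{\F_s}^2.\]
Keeping only the terms with $|\gamma|=2$, we obtain
\begin{equation}\label{in:division}
\|(\zeta\cdot v+c)F\|_{\F_s}\gtrsim s^{-1}|v|\,\|F\|_{\F_s},\qquad v\in\C^3,\ c\in\C.
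\end{equation}
Also, by polar coordinates,
\begin{equation}\label{id:fock}
\|\sigma\|_{\F_s}^2=\sum_lc_ls^{-2l}\|m_l\|^2_{L^2(\mathbb S^3)},\qquad1\leq c_l=\frac{(2l+1)!}{4^l\,l!^2}\leq2l+1.
\end{equation}

We first estimate each $m_l$ in a weak norm. Let $\vartheta$ be a cut-off equal to $1$ on $\{|x|\leq1/7,\ x_3\geq-\delta_0-1/M\}$, supported in $\{|x|\leq1/6,\ x_3\geq-\delta_0-2/M\}$, with $|\nabla^k\vartheta|\lesssim M^k$. Let $w_l=r_4^{-l-1}\rho^{\beta+C\delta}$, with $C$ large enough to cancel the losses in Step 1. This is a constant multiple of $e^{b_lx_3}$, where $1\leq b_l\leq M(l+1)$. By \eqref{id:transport},
\[\zeta\cdot(\nabla-b_le_3)(\vartheta w_lm_l)=\frac{\vartheta w_l(f_{l+1}-\Delta m_{l+1})}{2(l+1)}+w_lm_l\,\zeta\cdot\nabla\vartheta.\]
For $|\alpha|=1$, the right-hand side has $H^{-2}$ norm at most $(M(l+1))^CS'$. Indeed, $L^1\subset H^{-2}$, $|w_lf_{l+1}|\leq S\nu_\rho$ and $|w_lm_{l+1}|\leq S$, while $|w_lm_l|\lesssim S_*/\rho_0+\nu_\rho$ on $\supp\nabla\vartheta$. Take the Fourier transform in $x$, and apply \eqref{in:division} with $v=i\xi-b_le_3$ and $c=0$. In view of \eqref{id:fock}, this gives
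\begin{equation}\label{in:weak}
\|\vartheta w_lm_l\|_{H^{-1}(\R^3;L^2(\mathbb S^3))}\leq(M(l+1))^CS'.
\end{equation}

Next fix $x_0\in\mathcal C$ with $(x_0)_3\geq-\delta_0$, and put $b=\ep/(100M)$. From now on $\rho$ and $r_i$ denote the values at $x_0$. In $B(x_0,2b)$ we have $|r_i(x)-r_i|\leq\ep\rho/10$. Let $\F=\F_{r_6}$, and let $\chi_b$ be a cut-off at scale $b$, supported in this ball and equal to $1$ on $B(x_0,b)$. Sum \eqref{in:moments} and \eqref{in:weak} in $l$, using \eqref{id:fock} and $\sum(l+1)^C(r_5/r_6)^l\lessapprox1$. We get
\[\|\sigma\|_{L^2(B(x_0,2b);\F)}+\rho^{-1}\|\chi_b\sigma\|_{H^{-1}(\F)}+\|\sigma\,\zeta\cdot\nabla\chi_b\|_{H^{-1}(\F)}\lessapprox S'\rho^{-\beta}.\]
Furthermore, $\nu_\rho$ is dominated by a multiple of a mollification of $\nu\in H^{-1}$. Since the Bessel kernel is positive, $\|\chi_bf_l\|_{H^{-1}}\lessapprox S\rho^{-\beta}r_5^l$. Hence \eqref{id:transport} yields
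\[\|(\Delta+2\zeta\cdot\nabla)(\chi_b\sigma)\|_{H^{-1}(\F)}\lessapprox S'\rho^{-\beta}.\]
For $|\xi|\geq1$ apply \eqref{in:division} with $v=2i\xi$ and $c=-|\xi|^2$. For $|\xi|\leq1$ use the $H^{-1}$ bound for $\chi_b\sigma$. The result is
\begin{equation}\label{in:strong}
\|\sigma\|_{L^2(B(x_0,b);\F)}\lessapprox S'\rho^{1-\beta}.
\end{equation}

\subsubsection*{Step 3: from the symbol to $T$}
Laplace's integral for the Legendre polynomials and the reproducing formula for spherical harmonics give
\[Y(y)=(2l+1)\int_{\mathbb S^3}Y(\operatorname{Re}\zeta)(\zeta\cdot y)^l\]
for each homogeneous harmonic polynomial $Y$ of degree $l$. Expanding a harmonic function $H$ about $x\in B(x_0,b)$, and using \eqref{id:fock}, we obtain
\[|\mathsf t_H(x)-H(x)|\lessapprox\|\sigma(x)\|_\F\sup_{B(x,r_7)}|H|.\]

Let $u$ be an $L_1$-solution in $B(x,r_8)$ with $[u]_{x,r_8}=1$. By \eqref{in:interior}, $|u|\lessapprox h$ in $B'=B(x,r_7+\ep\rho/2)$. The function $H=u-\Phi*(\mathbf 1_{B'}V_1u)$ is harmonic in $B'$, and $|H|\lessapprox1$ in $B(x,r_7)$. Put
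\[\mathcal E(x)=\int_{B(x,4\rho)}\frac{\dd\nu(y)}{|x-y|}.\]
Then $\rho^2\nu_\rho\lesssim\mathcal E$. Since $\nu$ has finite energy, $\|\mathcal E\|_{L^2}\lesssim\rho\||\cdot|^{-2}*\nu\|_{L^2}\lesssim\rho$. By the definition of $H$ and \eqref{in:dual},
\[|u(x)-H(x)|+[u-R_{x,\rho(x)}H]_{x,r_2(x)}\lessapprox\mathcal E(x).\]
Combining this with \eqref{in:S} and with the mean value formula for $\Delta Tu=V_2Tu$, we get
\[|\mathsf t_H(x)-\phi_{\ep\rho(x)}*Tu(x)|+|\phi_{\ep\rho(x)}*Tu(x)-Tu(x)|\lessapprox S\rho^{-\beta}\mathcal E(x).\]
By \eqref{in:strong}, there is therefore a function $\mathcal D$, independent of $u$, such that
\begin{equation}\label{in:D}
|Tu(x)-u(x)|\leq\mathcal D(x)[u]_{x,r_8}\quad\text{a.e.},\qquad\|\mathcal D\|_{L^2(B(x_0,b))}\lessapprox S'\rho^{1-\beta}.
\end{equation}

\subsubsection*{Step 4: closing the estimate}
Move the origin to $x_0$ for this step. Let $L_1u=0$ in $B_{r_{14}}$, with $[u]_{0,r_{14}}=1$. Cut $u$ off between the radii $r_{12}$ and $r_{13}$, and split $[\Delta,\chi]u$ into $O(\ep^{-2})$ pieces $g$, each supported in a half-space $\theta\cdot y\geq r_{11}$. Then $u=\sum Gg$ in $B_{r_{12}}$, and $\int h|g|\lessapprox\rho$.

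Fix one piece, and write $G^j_n=G^j_W$ for $W=W_n=e^{n\theta\cdot x}$. In $L^2(B_{r_{10}})$ we have $Gg=\sum_{n\geq0}u_n$, where $u_n=(G^1_n-G^1_{n+1})g$. These solutions satisfy
\[u_n=E_n(V_1u_n)+(E_n-E_{n+1})(g+V_1G^1_{n+1}g).\]
By the transpose of Lemma \ref{lem:green}(b), the measure $W_n^{-1}(g+V_1G^1_{n+1}g)$ has mass $\lesssim e^{-nr_{11}}\int h|g|$. So parts (b) and (c) of that lemma give
\[|u_n|\lessapprox\rho e^{-nr_{11}}W_nh.\]

The difference $z_n=Tu_n-u_n$ solves $L_2z_n=(V_2-V_1)u_n$. By \eqref{in:D},
\[\|z_n/W_n\|_{L^2(B_b)}\lessapprox\rho e^{-3n\ep\rho}S'\rho^{1-\beta}.\]
For a cut-off $\chi$ supported in $B_{b/2}$ and equal to $1$ on $B_{b/4}$, write
\[\chi z_n=G_n^2\big([\Delta,\chi]z_n+\chi(V_2-V_1)u_n\big).\]
Caccioppoli's inequality gives
\[\|W_n^{-1}[\Delta,\chi]z_n\|_{L^2}\lessapprox\rho e^{-3n\ep\rho}\big((1+n)S'\rho^{1-\beta}+1\big).\]
For this source we use Cauchy--Schwarz with the $L^2$ bound in Lemma \ref{lem:green}(c), and then (b). For the other source we use (b) directly. We obtain
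\[|z_n|\lessapprox\rho e^{-2n\ep\rho}\big((1+n)^{2/3}S'\rho^{1-\beta}+1\big)h\qquad\text{in }B_{\ep\rho}.\]
Summing over $n$ and over the pieces, we conclude that
\[|Tu|\lessapprox(S'\rho^{1/3-\beta}+1)h\qquad\text{in }B(x_0,\ep\rho).\]

We now fix $\delta$ so small that all the accumulated exponents $C\delta$ are less than $\beta/2$. The last estimate covers $\mathcal C\cap\{x_3\geq-\delta_0\}$. On the rest of $O$ we use $S_*$ or \eqref{in:interior}. For large $M$ it follows that
\[S(t+20\ep)\leq\max\{S_*,S'/4+1\}.\]
Together with \eqref{in:pigeon}, this proves that $S'\lesssim S_*/\rho_0\leq\exp(\log^CM)$.

\begin{proof}[End of the proof of Proposition \ref{prop:local}]
On $\mathcal C\cap\{x_3>-\delta_0/2\}$ we have $\rho\leq e^{-M\delta_0/2}$. This set is covered by $M^C$ balls $B(x_0,b)$. For a fixed pair $(u,Tu)$ we have $[u]_{x,r_8}\lessapprox1$, by \eqref{in:h} and \eqref{in:interior}. Letting $M\to\infty$ in \eqref{in:D}, we find that $Tu=u$ in a fixed neighbourhood of $0$. By the Runge property, $(V_1-V_2)u=0$ for every $L_1$-solution in any ball $B$ of that neighbourhood.

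One such solution is $u=\sum_{n\geq0}(\Phi*\mathbf 1_BV_1)^n1$. By \eqref{in:small}, it satisfies $\int_B|u-1|^2\,\dd\mu\leq\mu(B)/4$. So the set $F=\{\dd(V_1-V_2)/\dd\mu\neq0\}$, on which $u$ vanishes, has $\mu(F\cap B)\leq\mu(B)/4$ for all these balls. By the Besicovitch density theorem, $F$ is $\mu$-null near $0$.
\end{proof}

\section{The auxiliary estimates}\label{sec:estimates}

\subsection{Solutions in an annulus}
The idea of iterating an interior estimate to bound singular values appears in \cite{KRS}.

\begin{proof}[Proof of Lemma \ref{lem:annulus}]
Let $m=\lceil400\ep\Lambda\rceil$ and $s=\ep/m$. Put $A_i=\{\ep+is<|x|<4\ep-is\}$, so that $A_0=A$ and $A_m=A'$. Give the solutions in $A_i$ the norm
\[\|u\|_i^2=\int_{A_i}|\nabla u|^2+\ep^{-4}|u|^2.\]
The restriction $J_i$ from $A_i$ to $A_{i+1}$ is a contraction. Let $\chi$ be a cut-off equal to $1$ on $A_{i+1}$ and supported at distance $s/2$ from $\partial A_i$. Caccioppoli's argument and \eqref{in:kelvin} give
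\[\|u\|_{i+1}\lesssim\ep^{-2}\|u\|_{L^2(A_i)}+s^{-1}\|u\|_{L^2(\supp\nabla\chi)}.\]

Divide $A_i$ into cells of diameter $c\ep^2$ that are uniformly bi-Lipschitz to cubes, and cover $\supp\nabla\chi$ by disjoint cubes of side $cs$. For a small fixed $c$, Poincar\'e's inequality gives $\|u\|_{i+1}\leq\|u\|_i/2$ whenever $u$ has mean zero on all these sets. Their number is $O(\ep^{-d}+m^{d-1})$, hence at most an integer $n\simeq m^{d-1}$.

Consequently the $2n$-th exterior power of $J_i$ has norm at most $2^{-n}$. That of $J_{m-1}\cdots J_0$ has norm at most $2^{-nm}$, so the $2n$-th singular value of this product is at most $2^{-m/2}$. Passing to the usual $H^1$ norms costs only a power of $\Lambda$.
\end{proof}

\subsection{Averaged estimates}

\begin{proof}[Proof of Lemma \ref{lem:averages}]
Testing \eqref{in:kelvin} with bump functions gives, for each $\gamma>0$,
\begin{equation}\label{in:mass}
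\mu(B(x,r))\leq C_\gamma r^d|x|^{-4},\qquad\gamma|x|^2\leq r\leq|x|/2.
\end{equation}
Since $d\geq4$, it follows that $\mu(\{|x|>\ep\})\lesssim\log(1/\ep)$ and that $|x|^2\mu$ is finite. By \eqref{in:kelvin} and Hardy's inequality, $\int|x|^2|\phi|^2\,\dd\mu\lesssim\|\phi\|_{H^1}^2$. Cauchy--Schwarz then shows that $x^\alpha q_j$ converges in $H^{-1}$ as $\Lambda\to\infty$, for every multi-index with $|\alpha|\geq2$.

Let $\Sigma=\{p=0\}$ and $\xi_R=\tau Re_2$. We have $|p(\xi)|\simeq(\tau+|\xi|)\dist(\xi,\Sigma)$. Put $D(\xi)=\dist(\xi_R+\xi,\Sigma)$. If $D(\xi)\leq s\leq\tau$, then $(\xi\cdot Re_1,\xi\cdot Re_2)$ lies in a square of side $O(s)$ that does not depend on $R$. For $d\geq4$ this random vector has density $O(|\xi|^{-2})$. So the event $D(\xi)\leq s$ has probability $O(s^2/|\xi|^2)$. The same bound holds for $s>\tau$, because the event then forces $|\xi|\leq3s$. Hence
\[\E\frac1{\tau+|p(\xi_R+\xi)|}\lesssim\frac1{\langle\xi\rangle(\Lambda+|\xi|)},\qquad\E\langle D(\xi)\rangle^{-3}\lesssim\langle\xi\rangle^{-2}.\]

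The amplitudes of $U_R$ and $W_R$ are bounded combinations of monomials of degrees $k$ and $l$, and $|p|$ is even. By the convergence in $H^{-1}$,
\[N^{-1}\E\,\mathsf h\lesssim\sum_j\sum_{|\alpha|\in\{k,l\}}\int\frac{|\widehat{x^\alpha q_j}(\xi)|^2}{\langle\xi\rangle(\Lambda+|\xi|)}\,\dd\xi\longrightarrow0.\]
Next let $F=x^\alpha(q_1-q_2)$ with $|\alpha|=k+l$. As $F$ is supported in $\overline{B_1}$, we have $|\widehat F|^2\lesssim|\widehat F|^2*\langle\cdot\rangle^{-d-4}$. The points $\xi_m=\xi_{RS_m}\in\Sigma$ are $1$-separated, so
\[\E\sum_m|\widehat F(\xi_m-\xi_n)|^2\lesssim\int|\widehat F(\xi)|^2\,\E\langle D(\xi)\rangle^{-3}\,\dd\xi\lesssim\|F\|_{H^{-1}}^2.\]
Summing in $n$ gives $\E\|\mathsf M\|^2_{\mathfrak S_2}=O(N)$.

It remains to split $q_j$. Let $\mu_\ep=\mathbf 1_{\{|x|>\ep\}}\mu$, and let $\mathsf J:X\to L^2(\mu_\ep)$ be the restriction. Then $q_j=\mathsf J^t(\dd q_j/\dd\mu_\ep)\mathsf J$. By \eqref{in:kelvin}, the part of $\mathsf J$ acting on frequencies $|\xi|>4\tau$ has squared norm $O(\eta+C_\eta\ep^{-4}\tau^{-2})$ for every $\eta$, so this norm tends to zero. Let $\mathsf J_0$ be the remaining part. Removing its singular values larger than $\eta_1^{1/2}/2$ gives the splitting, with $\mathsf n=C\eta_1^{-2}\|\mathsf J_0\|_{\mathfrak S_4}^4$.

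Let $\Sigma_1$ be the unit sphere of $e_1^\perp$, and let $w=\mathbf 1_{B_4}/\dist(\cdot,\Sigma_1)$. Computing the Hilbert--Schmidt norm of $\mathsf J_0^*\mathsf J_0$ on the Fourier side, we get
\[\|\mathsf J_0\|_{\mathfrak S_4}^4\lesssim\tau^{d-4}\int|\widehat{\mu_\ep}(\xi)|^2(w*w)(R^{-1}\xi/\tau)\,\dd\xi.\]
Since $w\in L^r$ for all $r<2$, we have $w*w\in L^{2d}$. By H\"older's inequality on an annulus, the average of the last factor is $\lesssim(\Lambda/|\xi|)^{1/2}e^{-|\xi|^2/\Lambda^2}$. Returning to physical space, we obtain $\E\,\mathsf n\lesssim NI(\Lambda)$, where
\[I(\Lambda)=\Lambda^{-3/2}\iint(|x-y|+\Lambda^{-1})^{1/2-d}\,\dd\mu_\ep(x)\,\dd\mu_\ep(y).\]

Given $\eta$, choose $\gamma$ so small that \eqref{in:kelvin} and Poincar\'e's inequality give $\int|\phi|^2\,\dd\mu\leq2\eta\|\nabla\phi\|^2_{L^2}$ for $\phi$ supported in any ball $B(x,8\gamma|x|^2)$, $|x|\leq1$. A cut-off and duality then give
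\[\iint_{B\times B}|y-y'|^{2-d}\,\dd\mu(y)\,\dd\mu(y')\lesssim\eta\,\mu(B),\qquad B=B(x,4\gamma|x|^2).\]
Let $I'(\Lambda)$ be the contribution to $I(\Lambda)$ of the region $|x-y|\leq\gamma|x|^2$. The sum of the kernels of $I(\Lambda)$ over dyadic $\Lambda$ is $O(|x-y|^{2-d})$. Using a covering with bounded overlap, we find
\[\sum_{i\leq J}I'(2^i)\lesssim\eta\,\mu(\{|x|>2^{-J-1}\})\lesssim\eta J.\]
For the rest, \eqref{in:mass} gives
\begin{align*}
I(\Lambda)-I'(\Lambda)&\leq C_\gamma\Lambda^{-3/2}\mu_\ep(\R^d)\sup_x\int\frac{|x-y|^{1/2-d}}{\max(|y|,\ep)^4}\,\dd y\\
&\leq C_\gamma\Lambda^{-3/2}\ep^{-7/2}\log\Lambda=C_\gamma\Lambda^{-1/10}\log\Lambda.
\end{align*}
Thus $\liminf I(\Lambda)\lesssim\eta$ for every $\eta>0$.
\end{proof}

\subsection{Weighted Green operators in dimension three}

\begin{proof}[Proof of Lemma \ref{lem:green}]
We first construct kernels $E_W$ such that $E_W-\Phi(x-y)$ is harmonic in each variable (for $y\neq z$ in the case of power weights), and
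\begin{equation}\label{in:kernel}
|E_W(x,y)|\leq\frac{C_0W(x)}{W(y)|x-y|}.
\end{equation}
For $W=|x-z|^m$, subtract from $\Phi(x-y)$ its Taylor polynomial of degree $m-1$ in $x$ at $z$. Then \eqref{in:kernel}, with $C_0$ independent of $m$, is Sawyer's inequality \cite[Lemma 1]{Saw}.

For $W=e^{\tau\theta\cdot x}$, write $x=t\theta+x'$ with $x'\perp\theta$, and take Faddeev's kernel
\[E_\tau(x)=\Phi(x)+\frac1{4\pi}\int_0^\tau e^{st}\mathrm J_0(s|x'|)\,\dd s,\]
where $\mathrm J_0$ is the Bessel function. The first bound in (c) is immediate. Since $|x|^{-1}=\int_0^\infty e^{-s|t|}\mathrm J_0(s|x'|)\,\dd s$, we have
\[4\pi e^{-\tau t}E_\tau=\int_0^\infty k(s,t)\mathrm J_0(s|x'|)\,\dd s,\qquad k=e^{-\tau t}\big(e^{st}\mathbf 1_{s<\tau}-e^{-s|t|}\big).\]
Here $|k|\leq e^{-|s-\tau||t|}$, and $k$ is monotone in $s$ on each side of $\tau$. Both $\mathrm J_0$ and its primitive are bounded. So the integral is $O(\min(|t|^{-1},|x'|^{-1}))$, which is \eqref{in:kernel}. If $\tau\geq1$ and $|t|\leq4$, then also $|k|\lesssim\min(1,s)e^{-|s-\tau||t|}$. Plancherel's theorem in $x'$ gives
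\[\|E_\tau/W\|_{L^2(B_4)}^2\lesssim\int_0^\infty\frac{\min(1,s)^2}{s(1+|s-\tau|)}\,\dd s\lesssim\frac{\log(2+\tau)}\tau.\]
For $\tau\leq1$ the second bound in (c) follows from \eqref{in:kernel}.

For general $c$, taking $z=0$, use $J_c(x)^{1/2}J_c(y)^{1/2}E_\tau(\Psi_c(x)-\Psi_c(y))$. This has the required properties by conformal covariance and the identity $|\Psi_c(x)-\Psi_c(y)|^2=J_c(x)J_c(y)|x-y|^2$.

Let $\mathcal Av(x)=C_0\int|x-y|^{-1}v(y)\,\dd\mu(y)$. By \eqref{in:small}, $\mathcal A$ has norm at most $4\pi C_0\eta$ on $L^2(\mu)$, and it maps this space to $\dot H^1$. Define
\[h=\sum_{n\geq0}(2\mathcal A)^n1.\]
Then $h\in L^2(\mu)$, so $\nu$ has finite mass and energy. Moreover $\mathcal Ah\leq h/2$ and $-\Delta h=8\pi C_0\nu$. By \eqref{in:kernel}, $|E_WV_jv|\leq W\mathcal A(|v|/W)$. This gives (b), since convolution with $|x|^{-1}$ maps $L^2(B_2)$ to $L^\infty$. Part (a) follows by summing the Neumann series in $L^2(W^{-2}\mu)$.

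Finally, let $m(r)$ be the mean of $h$ on $\partial B(x,r)$. We have $[\,|\cdot-y|^{-1}]_{x,2r}\lesssim1/\max(r,|x-y|)$, and the right-hand side is the mean of $|\cdot-y|^{-1}$ on that sphere. By Minkowski's inequality, $[h]_{x,2r}\lesssim m(r)$. Condition \eqref{in:small} and Caccioppoli's inequality give
\[\nu(B(x,r))\leq\mu(B(x,r))^{1/2}\Big(\int_{B(x,r)}h^2\,\dd\mu\Big)^{1/2}\lesssim\eta\,r\,m(r).\]
Since $-m'(r)=2C_0r^{-2}\nu(B(x,r))$ and $m(1)\lesssim1$, we get $m(r)\lesssim r^{-C\eta}$. This proves \eqref{in:h}.
\end{proof}

\end{document}
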